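\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\PoA}{\mathrm{PoA}}

\title{Selfish Network Creation with Cheap Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the price of anarchy of the \textsc{Max} network creation game of Demaine et al.~[PODC'07] up to a polylogarithmic factor, for every number of agents $n$ and every edge price $\alpha\leq 1$. In this game agents buy edges to reduce their maximum distance to the other agents. Until now, a non-constant lower bound was known only for $\alpha=1$, and even there the exponents of the lower and the upper bound differed by a factor of two. Let $\kappa$ be the positive solution of $\kappa^2/2+\kappa\log(1/\alpha)=\log n$. We show that the price of anarchy is $\Omega(2^\kappa)$ and $\mathcal{O}(2^\kappa\log^4 n)$. In particular, it is $2^{\sqrt{2\log n}\pm\mathcal{O}(\log\log n)}$ for every fixed $\alpha\leq 1$, and no edge price is worse than that. For $\alpha=n^{-\varepsilon}$ it is $\Theta(2^{1/\varepsilon})$, and in the range $\alpha\leq 1$ it is bounded if and only if $\alpha$ is polynomially small. We phrase both bounds in terms of Lenzner's view of a strategy-change as a solution of a facility location problem. For the upper bound we round a fractional solution of this problem. For the lower bound we construct networks of large diameter which are stable against greedy moves and in which opening many facilities does not pay off either.
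\end{abstract}

\section{Introduction}
Many communication networks have no designer. Their links are paid for by independent agents, and each agent weighs the price of a link against her own benefit. The price of anarchy~\cite{KP99} measures how much is lost in this way, by comparing the worst stable network with the best possible one. For the network creation games of Fabrikant et al.~\cite{Fab03} and Demaine et al.~\cite{De07} it is essentially governed by the largest diameter that a stable network can have.

One would expect cheap links to keep this diameter small. If a link costs less than one hop of distance, then an agent buys every link which brings her farthest partner even slightly closer. Schlegel~\cite{Sch26} recently found stable networks of unbounded diameter for the case that a link costs \emph{exactly} one hop. However, some agents in his networks are indifferent to buying a link, and the networks are unstable at every lower price. So do cheaper links restore efficiency? And how inefficient can stable networks really be?

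We answer both questions, and we phrase our proofs in terms of an idea from Lenzner's work on greedy equilibria~\cite{L12}. He observed that an agent who chooses her links solves a facility location problem, and he used this to compare stability against changing a single link with stability against all strategy-changes. His paper is about stability and does not study the social cost. We determine the price of anarchy for cheap links.

\subsection{Model and Definitions}
We consider the \textsc{Max} version~\cite{De07} of the network creation game. There is a set $V$ of $n\geq 4$ agents and an edge price $\alpha>0$. Agent $v$ chooses a strategy $S_v\subseteq V\setminus\{v\}$ and \emph{owns} the undirected edge $\{v,x\}$ for every $x\in S_v$. We write $(G,\alpha)$ for the resulting network together with its edge-ownership, and $d_G$ for the shortest path distance. The cost of agent $v$ is
$$c_v(G,\alpha)=\alpha|S_v|+\max_{z\in V}d_G(v,z).$$
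The second term is her \emph{distance-cost}, and it is infinite if $G$ is disconnected. The smallest distance-cost of any agent is the \emph{radius} of $G$ and the largest one is the diameter.

A network is in \textsc{Max}-NE if no agent can strictly decrease her cost by changing her strategy. Such networks always exist: a star is one if $\alpha\geq\frac{1}{n-2}$, and a clique is one otherwise. A network is in \emph{greedy equilibrium}~\cite{L12} if no agent can improve by buying, deleting or swapping a single own edge. The \emph{social cost} is the sum of all agents' costs. The \emph{price of anarchy} $\PoA(n,\alpha)$ is the largest social cost of a network in \textsc{Max}-NE divided by the smallest social cost of any network.

We write $\log$ for the logarithm to base $2$. Our bounds are stated in terms of
$$L=\log(1/\alpha)\qquad\text{and}\qquad\kappa=\sqrt{L^2+2\log n}-L.$$
Thus, $\kappa$ is the positive solution of
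\begin{equation}\label{eq_kappa}
\kappa^2/2+\kappa L=\log n.
\end{equation}

\subsection{Related Work}
Fabrikant et al.~\cite{Fab03} introduced the game in which agents minimize the sum of their distances. The \textsc{Max} version is due to Demaine et al.~\cite{De07}, who bounded the diameter of equilibria by showing that balls around agents must grow quickly. Mihal\'ak and Schlegel~\cite{MS13} obtained the bound $2^{\mathcal{O}(\sqrt{\log n})}$ on the price of anarchy for all $\alpha$, and a constant bound for $\alpha=\mathcal{O}(n^{-1/2})$ and for $\alpha>129$. Wang~\cite{W22} proved that the price of anarchy is at most $3$ for $\alpha>19$.

Closest to our work is the paper by Schlegel~\cite{Sch26}. For $\alpha=1$ and an infinite sequence of values of $n$ he proves $\PoA(n,1)\geq 2^{\sqrt{\log n}-\mathcal{O}(\log\log n)}$, whereas the known upper bound has the exponent $(2+o(1))\sqrt{\log n}$. He also shows the upper bound $\mathcal{O}(4^{1/\varepsilon})$ for $\alpha\leq n^{-\varepsilon}$. He asks which other edge prices admit an unbounded price of anarchy, and what the correct constant in the exponent is.

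Schlegel's networks are built from the distance-uniform graphs of Lavrov, Loh and Messegu\'e~\cite{LLM17}. We use one ingredient from each of these two papers. The recursion which doubles the diameter by connecting many copies of a graph in pairs goes back to~\cite{LLM17}. Subdividing a bipartite double cover, with all of its edges owned by the subdivision vertices, is the idea of~\cite{Sch26}.

Stability against simple moves is much easier to achieve. Alon et al.~\cite{ADHL13} gave graphs of diameter $\Theta(\sqrt n)$ in which no single insertion or swap lowers an agent's maximum distance and every deletion raises it. Lenzner~\cite{L12} calls a network a \emph{Cheap Network} if it stays in greedy equilibrium as $\alpha$ tends to $0$. He also showed that the min-max facility location problem has an unbounded locality gap. Hence, a greedy equilibrium can be far from being in \textsc{Max}-NE.

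\subsection{Our Contribution}
We prove that for all $n\geq 4$ and all $0<\alpha\leq 1$
$$2^{\kappa-14}\;\leq\;\PoA(n,\alpha)\;\leq\;48\cdot 2^{\kappa}\log^4 n.$$
For $\alpha\leq 2^{-\sqrt{\log n\log\log n}}$ the bounds can be made to match up to a constant factor. This settles Schlegel's question about the exponent: the constant is $\sqrt2$, so neither of the previous bounds was tight. It also settles his question about other edge prices in the whole range $\alpha\leq 1$. The lower bound is the first non-constant one for prices below $1$.

In Section~\ref{sec_fl} we introduce the facility location problem of an agent, and we give a condition under which a Cheap Network is in \textsc{Max}-NE. Section~\ref{sec_upper} contains the upper bound, which holds for every $\alpha>0$. The argument of Demaine et al.\ gains a factor in volume whenever the radius of a ball is quadrupled. We gain almost the same factor whenever it is roughly doubled.

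The lower bound follows in Section~\ref{sec_lower} and has two new components. The first is a recursion in which the number of copies doubles from level to level. It uses only as many copies on each level as are needed to deter purchases at that scale, and this yields the constant $\sqrt2$. The second is a small set of extra edges which create odd cycles. They remove the indifference that ties the construction in~\cite{Sch26} to $\alpha=1$.

\section{Greedy Moves and Facility Location}\label{sec_fl}
Fix a connected network $G$ and an agent $v$. Following~\cite{L12}, we regard all vertices as clients and the endpoints of $v$'s new edges as open facilities. For $S\subseteq V\setminus\{v\}$ let
$$f_v(S)=\max_{z\in V}\;\min\Big\{d_G(v,z),\;1+\min_{x\in S}d_G(x,z)\Big\}.$$
This is the min-max service cost if the facilities $S$ are opened and $v$ itself is available for free.

\begin{lemma}\label{lem_fl}
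If agent $v$ buys additional edges to all vertices of $S$, then her distance-cost becomes $f_v(S)$. If she replaces her strategy by $S$, then her distance-cost is at least $f_v(S)$.
\end{lemma}
\begin{proof}
A shortest path from $v$ does not return to $v$. So it either lies in $G$, or it starts with a new edge $\{v,x\}$ and continues in $G$. This gives the first statement. The second one follows, since removing edges does not shorten any distance.
\end{proof}

\noindent We call an agent a \emph{link} if she has exactly two incident edges and owns both of them. The next lemma is our certificate for Nash-stability.

\begin{lemma}\label{lem_certificate}
Let $\alpha\leq 1$ and let $G$ have diameter $R\geq 2$. Then $(G,\alpha)$ is in \textsc{Max}-NE if the following three conditions hold:
\begin{enumerate}
\item[(1)] Every agent is a link or owns at most one edge.
\item[(2)] If an agent owns exactly one edge, then deleting it increases her distance-cost.
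\item[(3)] $f_v(S)\geq R-\alpha\max\{0,|S|-2\}$ for all agents $v$ and all $S\subseteq V\setminus\{v\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (3) with $S=\emptyset$, every agent has distance-cost $R$. Suppose that agent $v$ owns $o\leq 2$ edges and changes her strategy to $S$.

If $|S|\geq o$, then by Lemma~\ref{lem_fl} and (3) her new cost is at least $\alpha\min\{|S|,2\}+R\geq\alpha o+R$. If $o=1$ and $S=\emptyset$, then by (2) she saves $\alpha$ and loses at least $1$. If $v$ is a link and $S=\emptyset$, then she is isolated.

It remains to consider a link $v$ and $S=\{x\}$. Condition (3) gives $f_x(\{v\})\geq R$. Hence, there is a vertex $z$ with $d_G(x,z)\geq R$ and $d_G(v,z)\geq R-1$, and in particular $z\neq v$. After the change $x$ is the only neighbor of $v$, so her distance to $z$ is at least $R+1$. Again she saves $\alpha$ and loses at least $1$.
\end{proof}

\noindent Conditions (1) and (2), together with the case $|S|\leq 2$ of (3), do not depend on $\alpha$. They already imply that $G$ is a Cheap Network. The rest of (3) says that the locality gap does not show up: no large set of facilities is worth its price.

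\section{The Quality of Max Nash Equilibria}\label{sec_upper}
In this section we prove the upper bound.

\begin{theorem}\label{thm_upper}
For all $n\geq 4$ and $\alpha>0$ we have $\PoA(n,\alpha)\leq 48\cdot 2^\kappa\log^4 n$. If $\alpha\leq 2^{-\sqrt{\log n\log\log n}}$, then $\PoA(n,\alpha)=\mathcal{O}(2^\kappa)$.
\end{theorem}

\noindent We need two lemmas. The first one is standard (see~\cite{De07,MS13}), and we include its short proof.

\begin{lemma}\label{lem_radius}
The social cost of a network in \textsc{Max}-NE with radius $\rho$ is at most $\rho+1$ times the optimum.
\end{lemma}
\begin{proof}
Let $T$ be a shortest path tree rooted at a vertex $r$ with distance-cost $\rho$. Every agent can delete all her edges outside of $T$ and, unless she is $r$, buy an edge to $r$. Her distance-cost is then at most $\rho+1$. As no agent gains by this, the social cost is at most $2\alpha(n-1)+n(\rho+1)$. The optimum is at least $\alpha(n-1)+n$, and $\rho\geq 1$.
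\end{proof}

\noindent Let $N(v,t)$ be the set of vertices within distance $t$ of $v$. We set $b(t)=\min_v|N(v,t)|$ and $\lambda=1+\ln n$. If balls grow slowly, then an agent has a cheap fractional solution of her facility location problem. We round it by the usual sampling argument for set cover, cf.~\cite{Lov75}.

\begin{lemma}\label{lem_growth}
Let $(G,\alpha)$ be in \textsc{Max}-NE with radius $\rho$. If $t\geq 0$ and $g\geq 1$ are integers with $t+2g\leq\rho$, then
$$b(2t+g+1)\;\geq\;\frac{g}{\alpha\lambda}\,b(t).$$
\end{lemma}
\begin{proof}
Fix an agent $v$ with distance-cost $e\geq\rho$. Let $U=N(v,2t+g+1)$, and let $X$ be the set of vertices at distance exactly $t+g+1$ from $v$. For every $x\in X$ the ball $N(x,t)$ is contained in $U\setminus\{v\}$ and has at least $b(t)$ elements.

Draw $\lceil(|U|/b(t))\ln n\rceil$ vertices from $U$, uniformly and independently. Each of these balls is missed with probability at most $1/n$, and $|X|<n$. Hence, there is a set $S\subseteq U\setminus\{v\}$ which meets all of them and satisfies $|S|\leq\lambda|U|/b(t)$.

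We claim that $f_v(S)\leq e-g$. A client $z$ with $d_G(v,z)\leq t+g$ is served by $v$, since $t+g\leq e-g$. For any other client $z$, a shortest path from $v$ to $z$ contains some $x\in X$. Let $y\in S\cap N(x,t)$. Then
$$1+d_G(y,z)\leq 1+t+d_G(v,z)-(t+g+1)\leq e-g.$$
This proves the claim. By Lemma~\ref{lem_fl}, agent $v$ can gain $g$ in distance-cost for the price $\alpha|S|$. Thus, $g\leq\alpha|S|\leq\alpha\lambda|U|/b(t)$. Since $v$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_upper}]
Let $(G,\alpha)$ be in \textsc{Max}-NE with radius $\rho$. If $\rho<6$, then we are done by Lemma~\ref{lem_radius}. Otherwise, let $K\geq 1$ be the largest integer with $3\cdot2^K\leq\rho$. We have $K\leq\log n$ and $\rho+1\leq 6\cdot 2^K$, so it suffices to bound $K$.

Let $t_0=0$, $g_j=\lceil 2^j/K\rceil$ and $t_{j+1}=2t_j+g_j+1$. For $j\leq K$ we have
$$\frac{t_j}{2^j}=\sum_{i<j}\frac{g_i+1}{2^{i+1}}\leq\sum_{i<j}\Big(\frac1{2K}+\frac1{2^i}\Big)\leq\frac52.$$
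Hence, $t_j+2g_j\leq\frac92\cdot2^j\leq\rho$ for all $j<K$. We apply Lemma~\ref{lem_growth} $K$ times, starting from $b(0)=1$, and obtain $n\geq\prod_{j<K}2^j/(K\alpha\lambda)$. With $\Lambda=\frac12+\log(K\lambda)$ this reads
$$\log n\geq K^2/2+KL-K\Lambda.$$
Together with~\eqref{eq_kappa} it follows that
\begin{equation}\label{eq_K}
(K-\kappa)\big(K/2+\kappa/2+L\big)\leq K\Lambda.
\end{equation}
We may assume that $K>\kappa$. By the definition of $\kappa$ we have $\kappa/2+L>0$, so~\eqref{eq_K} gives $K-\kappa\leq2\Lambda$. Since $K\lambda\leq 2\log^2n$, we have $2\Lambda\leq 3+4\log\log n$. This proves the first bound.

Now let $L\geq\sqrt{\log n\log\log n}$. By~\eqref{eq_kappa} we have $\kappa\leq(\log n)/L$. Using~\eqref{eq_K} once more, we get
$$K-\kappa\leq\frac{K\Lambda}{L}\leq\frac{(\kappa+2\Lambda)\Lambda}{L}\leq\frac{\Lambda\log n}{L^2}+\frac{2\Lambda^2}{L}=\mathcal{O}(1).\qedhere$$
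\end{proof}

\section{Max Nash Equilibria with Large Diameter}\label{sec_lower}
We now show that balls can grow almost as slowly as Lemma~\ref{lem_growth} allows.

\begin{theorem}\label{thm_network}
Let $k\geq 2$, let $a\geq 1000$ be a multiple of $10$ and let $n\geq a^{k+2}\,2^{k(k+3)/2}$. There is a network $G$ on $n$ agents in which every agent has distance-cost $2^{k+1}+2$ and which is in \textsc{Max}-NE for all $\alpha$ with $1000/a\leq\alpha\leq 1$.
\end{theorem}

\noindent The construction has three steps. We first build a base graph in which every vertex is far from almost all members of a set of \emph{ports}. Then we turn the base graph into a \emph{block} with a suitable edge-ownership. Finally, we connect many blocks at their ports. The numbers $k$ and $a$ are fixed throughout.

\subsection{The Base Graph}
Let $\Delta_j=2^{j-1}$. We define graphs $H_1,H_2,\dots$ such that $H_j$ has $m_j=a\Delta_j+2$ ports. The graph $H_1$ is a clique on $a+2$ vertices, all of which are ports.

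Suppose that $H_j$ has the ports $w_0,w_1,\dots,w_{m_j-1}$. We call the numbers $1,\dots,m_j-1$ \emph{colors}, and we take two copies of $H_j$ for each color. These are $2(m_j-1)=m_{j+1}$ copies in total. For every unordered pair $\{c,c'\}$ of colors, where $c=c'$ is allowed, we merge the following vertices into a single vertex, called the \emph{joint} $\{c,c'\}$:
\begin{itemize}
\item the port $w_{c'}$ of both copies of color $c$, and
\item the port $w_c$ of both copies of color $c'$.
\end{itemize}
Parallel edges are replaced by a single edge. The result is $H_{j+1}$, and its ports are the vertices $w_0$ of the copies. Observe that no two vertices of the same copy are merged, and that a vertex which is not a joint belongs to only one copy.

\begin{lemma}\label{lem_base}
For every $j\geq 1$ the following holds in $H_j$:
\begin{enumerate}
\item[(a)] The diameter is at most $\Delta_j$ and every edge lies on a triangle.
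\item[(b)] Any two distinct ports have distance $\Delta_j$.
\item[(c)] For every vertex $u$ and every integer $0\leq g<\Delta_j$, at most $\frac{4\Delta_j}{g+1}-2$ ports have distance less than $\Delta_j-g$ from $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
All statements are clear for $j=1$. Assume that they hold for $H_j$ and consider $H_{j+1}$.

Any two copies share a joint and every edge lies in a copy, which gives (a). A path between two ports of $H_{j+1}$ starts with a path from $w_0$ to another port of the first copy, and it ends with such a path in the second copy. Each of these two parts has length at least $\Delta_j$, which gives (b).

For (c), let $u$ lie in a copy of color $c$, and let $w$ be the port $w_0$ of a copy of color $c'\neq c$. We claim that
\begin{equation}\label{eq_rec}
d_{H_{j+1}}(u,w)\geq d_{H_j}(u,w_{c'})+\Delta_j,
\end{equation}
where on the right side $u$ is regarded as a vertex of its copy. Consider a shortest path from $u$ to $w$, and let $J$ be its first and $J'$ its last joint. The joint $J'$ lies in the copy of $w$. So $c'$ is one of its colors, and the part from $J'$ to $w$ has length at least $\Delta_j$. The part from $u$ to $J$ lies in the copy of $u$. If $J$ is the port $w_{c'}$ of this copy, then~\eqref{eq_rec} follows. Otherwise $c'$ is not a color of $J$, and thus $J\neq J'$. Then the path has two consecutive joints. The part between them connects two distinct ports inside one copy, so its length is at least $\Delta_j\geq d_{H_j}(u,w_{c'})$. This proves~\eqref{eq_rec}.

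Now we count the ports at distance less than $\Delta_{j+1}-g$ from $u$. At most two of them belong to copies of color $c$. By~\eqref{eq_rec}, each of the others has a color $c'$ with $d_{H_j}(u,w_{c'})<\Delta_j-g$. If $g<\Delta_j$, then the total is at most
$$2+2\Big(\frac{4\Delta_j}{g+1}-2\Big)=\frac{4\Delta_{j+1}}{g+1}-2.$$
If $\Delta_j\leq g<\Delta_{j+1}$, then there is no such color, and the total is at most $2\leq\frac{4\Delta_{j+1}}{g+1}-2$.
\end{proof}

\noindent Let $\Delta=\Delta_k$, which is even since $k\geq2$, and let $m=a\Delta/2$. Among the $2m+2$ ports of $H_k$ we choose distinct ports $w,p_1,\dots,p_m,q_1,\dots,q_m$. The \emph{base graph} $H$ is obtained from $H_k$ by adding a twin $w'$ of $w$, that is, a vertex adjacent to $w$ and to all neighbors of $w$. This changes no distance, and $w'$ has the same distance as $w$ to every other vertex. Hence, $H$ still satisfies (a), both $w$ and $w'$ have distance $\Delta$ from all ports $p_t,q_t$, and (c) holds for every vertex of $H$ with respect to these ports.

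\subsection{Blocks}
As in~\cite{Sch26}, we subdivide the bipartite double cover of the base graph. The \emph{block} $B$ contains two \emph{hubs} $(u,0)$ and $(u,1)$ for every vertex $u$ of $H$. We call the second coordinate the \emph{bit} of the hub. For every ordered pair $(u,u')$ of adjacent vertices of $H$ there is a link who owns edges to $(u,0)$ and $(u',1)$. The \emph{base} of this link is $\{u,u'\}$, and the base of the hub $(u,b)$ is $\{u\}$.

Let $D=2\Delta+1$. For a bit $b$ and a vertex $x$ of $B$ we define
$$\chi_b(x)=\begin{cases}-1&\text{if $x$ is a hub with bit $b$,}\\ \phantom{-}0&\text{if $x$ is a link,}\\ +1&\text{if $x$ is a hub with bit $1-b$.}\end{cases}$$
Note that $\chi_{1-b}=-\chi_b$.

\begin{lemma}\label{lem_block}
Let $x$ be any vertex of $B$ and let $h=(u,b)$ be a hub.
\begin{enumerate}
\item[(a)] We have $d_B(x,h)\leq D+\chi_b(x)$.
\item[(b)] If every vertex in the base of $x$ has distance at least $\Delta-g$ from $u$ in $H$, then $d_B(x,h)\geq D-1-2g$. If this holds with $g=0$, then $d_B(x,h)=D+\chi_b(x)$.
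\end{enumerate}
\end{lemma}
\begin{proof}
The distance between two hubs is twice the length of a shortest walk in $H$ between their bases, where the walk must be even if the bits are equal and odd otherwise. Two distinct vertices of $H$ are connected by a path of some length $\ell\leq\Delta$ and, via a triangle, by a walk of length $\ell+1$. A vertex is connected to itself by walks of length $0$ and $3$. Since $\Delta\geq2$ is even, there is always an even walk of length at most $\Delta$ and an odd walk of length at most $\Delta+1$. This proves (a) for hubs.

Under the assumption of (b), every walk has length at least $\Delta-g$, and for $g=0$ every odd walk has length at least $\Delta+1$. This proves (b) for hubs. A link has one neighbor of each bit, and her distance to $h$ is one more than the smaller of their distances. This gives both statements for links.
\end{proof}

\noindent A single block is not stable for $\alpha<1$. The vertices farthest from a hub are hubs of the other bit, and they are typically \emph{two} steps closer to one another than to her. So one additional edge saves her one hop. The last step of the construction reduces this difference of two to one.

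\subsection{The Network}
We take $m$ copies $B_1,\dots,B_m$ of $B$. For $s\neq t$ let
$$\beta_{st}=\beta_{ts}=\begin{cases}1&\text{if }s-t\equiv\pm1\pmod 5,\\0&\text{otherwise.}\end{cases}$$
We connect every pair of blocks $B_s,B_t$ with $s<t$ in two ways:
\begin{itemize}
\item The hub $(p_t,\beta_{st})$ of $B_s$ and the hub $(p_s,\beta_{st})$ of $B_t$ are merged into one agent, the \emph{junction} $J_{st}=J_{ts}$.
\item The hub $(q_t,1-\beta_{st})$ of $B_s$ owns an edge to the hub $(q_s,1-\beta_{st})$ of $B_t$. We call this edge a \emph{chord}.
\end{itemize}
This is the network $G$. The junctions and the endpoints of chords in a block are its \emph{gates}. The gates of a block have distinct ports as their bases, so every hub owns at most one edge. In every block $B_t$ we fix a link $z_t$ with base $\{w,w'\}$. By Lemmas~\ref{lem_base} and~\ref{lem_block}, inside a block
\begin{equation}\label{eq_gates}
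\text{distinct gates have distance at least $D-1$, and $z_t$ has distance $D$ from every gate.}
\end{equation}
Let $R=2D=4\Delta+2=2^{k+1}+2$. We will verify the conditions of Lemma~\ref{lem_certificate} with this value.

\begin{lemma}\label{lem_diam}
The diameter of $G$ is at most $R$.
\end{lemma}
\begin{proof}
Two vertices of the same block have distance at most $D+1$ by Lemma~\ref{lem_block}. Let $x\in B_s$ and $y\in B_t$ with $s\neq t$, and let $\chi=\chi_{\beta_{st}}(x)+\chi_{\beta_{st}}(y)$. By Lemma~\ref{lem_block}, there is a route of length at most $2D+\chi$ via the junction, and one of length at most $2D+1-\chi$ via the chord. We use the first if $\chi\leq0$ and the second if $\chi\geq 1$.
\end{proof}

\noindent For lower bounds on distances we cut a path into \emph{pieces}. A piece is either a chord or a maximal subpath with at least one edge whose edges all lie in one block. We call a path from $x\notin B_t$ to $z_t$ \emph{direct} if it runs inside a block $B_s$ containing $x$, crosses to $B_t$ at $J_{st}$ or along the chord between $B_s$ and $B_t$, and then stays in $B_t$. By~\eqref{eq_gates}, a direct path has length at least
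\begin{equation}\label{eq_direct}
d_B\big(x,(p_t,\beta_{st})\big)+D\qquad\text{or}\qquad d_B\big(x,(q_t,1-\beta_{st})\big)+1+D,
\end{equation}
respectively, where $x$ is regarded as a vertex of $B_s$.

\begin{lemma}\label{lem_indirect}
Let $x\notin B_t$. If a path from $x$ to $z_t$ is not direct and its first piece has length $\ell$, then the path has length at least $\ell+2D-1\geq R$.
\end{lemma}
\begin{proof}
The last piece leads from a gate of $B_t$ to $z_t$, so it has length at least $D$. It is not the first piece, since $x\notin B_t$. No two chords share an endpoint. Hence, if all pieces between the first and the last one are chords, then there is at most one of them and the path is direct. Otherwise, one of these pieces connects two distinct gates inside a block. By~\eqref{eq_gates} it has length at least $D-1$.
\end{proof}

\noindent Now we can show that no chord is superfluous for its owner.

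\begin{lemma}\label{lem_chord}
If the owner of a chord deletes it, then her distance-cost is at least $R+1$.
\end{lemma}
\begin{proof}
Let $y=(q_t,1-\beta_{st})\in B_s$ be the owner, and consider a path from $y$ to $z_t$ which avoids the chord. If it is direct, then it passes through $J_{st}$. By~\eqref{eq_direct} and Lemma~\ref{lem_block}(b) its length is at least $(D+1)+D=R+1$. If it is not direct, then its first piece leads from $y$ to another gate of $B_s$. By~\eqref{eq_gates} and Lemma~\ref{lem_indirect} its length is at least $3D-2$. This is at least $R+1$, since $D\geq5$.
\end{proof}

\noindent The following lemma is the core of the argument. For any set of facilities it provides a client which all of them serve badly.

\begin{lemma}\label{lem_client}
Let $X$ be a set of agents, let $v\in X$ and let $0\leq g<\Delta$ be an integer with $100|X|<a(g+1)$. Then there is an index $t$ such that $d_G(x,z_t)\geq R-1-2g$ for all $x\in X$. If $g=0$, then $t$ can be chosen such that in addition $d_G(v,z_t)\geq R$.
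\end{lemma}
\begin{proof}
We first choose a residue class modulo $5$ for $t$. If $v$ is a link, then any class will do. If $v$ is a hub with bit $b$, then we want $\beta_{st}=1-b$ for every block $B_s$ which contains $v$. Suppose first that $v$ lies in only one block $B_s$. Then we take $t\equiv s$ if $b=1$, and $t\equiv s+1$ if $b=0$. Now let $v=J_{ss'}$, so that $b=\beta_{ss'}$. After possibly exchanging $s$ and $s'$ we have $s'-s\equiv0$, $1$ or $2$. If $s'-s\equiv1$, then $b=1$ and we take $t\equiv s+3$. In the other two cases $b=0$ and we take $t\equiv s+1$. Each choice has the desired property, and each class contains $m/5=a\Delta/10$ indices.

We say that an agent $x$ \emph{excludes} the index $t$ if $x\in B_t$, or if some vertex in a base of $x$ has distance less than $\Delta-g$ from $p_t$ or $q_t$ in $H$. Here a junction has one base for each of its two blocks. Every agent lies in at most two blocks, and her bases contain at most two vertices in total. By Lemma~\ref{lem_base}(c), she excludes at most
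$$2+\frac{8\Delta}{g+1}\leq\frac{10\Delta}{g+1}$$
indices. Together, the agents of $X$ exclude at most $10\Delta|X|/(g+1)<a\Delta/10$ indices. So the chosen class contains an index $t$ which none of them excludes.

Let $x\in X$. By Lemma~\ref{lem_indirect}, only direct paths from $x$ to $z_t$ can be shorter than $R$. By~\eqref{eq_direct} and Lemma~\ref{lem_block}(b), they have length at least $(D-1-2g)+D=R-1-2g$.

Finally, let $g=0$ and consider a direct path from $v$ which starts in $B_s$. By the choice of the class we have $\chi_{\beta_{st}}(v)\geq0$. So if the path uses the junction, then its length is at least $D+D=R$. If it uses the chord, then its length is at least $(D-1)+1+D=R$.
\end{proof}

\noindent We are now ready to prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm_network}]
Let $1000/a\leq\alpha\leq1$. We begin with condition (3) of Lemma~\ref{lem_certificate}. Fix $v$ and $S$, and let $X=S\cup\{v\}$ and $g=\lfloor100|X|/a\rfloor$. Then $100|X|<a(g+1)$.

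If $g=0$, then the client $z_t$ from Lemma~\ref{lem_client} shows that $f_v(S)\geq R$. If $1\leq g<\Delta$, then it shows that $f_v(S)\geq R-1-2g\geq R-5g$. If $g\geq\Delta$, then $f_v(S)\geq R-5g$ holds trivially, since $R=4\Delta+2\leq5\Delta$. Moreover, $g\geq1$ implies $|S|+1\geq a/100\geq10$, and thus
$$5g\leq\frac{500(|S|+1)}{a}\leq\frac{\alpha(|S|+1)}{2}\leq\alpha(|S|-2).$$
So (3) holds. Together with Lemma~\ref{lem_diam}, the case $S=\emptyset$ shows that every agent has distance-cost exactly $R$. Condition (1) holds by construction, since no chord ends at a link, and condition (2) is Lemma~\ref{lem_chord}. Hence, $(G,\alpha)$ is in \textsc{Max}-NE.

It remains to count the agents. Call the number of vertices plus edges of a graph its size. The size of $H_1$ is at most $a^2$, and passing from $H_{j-1}$ to $H_j$ multiplies it by at most $m_j\leq a2^j$. Adding the twin at most doubles it. So $H$ has size at most $a^{k+1}2^{k(k+1)/2}$. The number of vertices of a block is twice the size of $H$, and there are $m=a2^{k-2}$ blocks. Thus, $G$ has at most $a^{k+2}2^{k(k+3)/2}$ agents.

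To obtain exactly $n$ agents, we add further links with the same two neighbors as some existing link, and we count them as part of that link's block. This changes no distance between the old vertices. Lemma~\ref{lem_block} holds for the new links as well, so all of the above proofs remain valid.
\end{proof}

\subsection{The Price of Anarchy}
Choosing the parameters in Theorem~\ref{thm_network} yields the lower bound.

\begin{theorem}\label{thm_lower}
For all $n\geq4$ and $0<\alpha\leq1$ we have $\PoA(n,\alpha)\geq2^{\kappa-14}$.
\end{theorem}
\begin{proof}
There is nothing to show if $\kappa<14$. Otherwise let $k=\lfloor\kappa\rfloor-12\geq2$ and $a=10\lceil100/\alpha\rceil$. Then $1000/a\leq\alpha$ and $\log a\leq L+10$. Since $L\geq0$, it follows from~\eqref{eq_kappa} that
$$(k+2)\log a+\frac{k(k+3)}2\;\leq\;(k+12)L+\frac{(k+12)^2}{2}\;\leq\;\log n.$$
By Theorem~\ref{thm_network}, there is a network on $n$ agents in \textsc{Max}-NE whose social cost exceeds $n2^{k+1}\geq n2^{\kappa-12}$. A star has social cost less than $3n$.
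\end{proof}

\noindent Theorems~\ref{thm_upper} and~\ref{thm_lower} together give the following picture.

\begin{corollary}\label{cor_poa}
In the \textsc{Max} version the following holds:
\begin{enumerate}
\item[(a)] For every fixed $0<\alpha\leq1$ we have $\PoA(n,\alpha)=2^{\sqrt{2\log n}\pm\mathcal{O}(\log\log n)}$. The same estimate holds for $\sup_{\alpha>0}\PoA(n,\alpha)$.
\item[(b)] For every $\varepsilon>0$ and all sufficiently large $n$ we have $\PoA(n,n^{-\varepsilon})=\Theta(2^{1/\varepsilon})$, with constants that do not depend on $\varepsilon$.
\item[(c)] For any sequence of prices $\alpha_n\leq1$, the values $\PoA(n,\alpha_n)$ are bounded if and only if there is an $\varepsilon>0$ such that $\alpha_n\leq n^{-\varepsilon}$ for all sufficiently large $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
For fixed $\alpha$ we have $\kappa=\sqrt{2\log n}\pm\mathcal{O}(1)$. Furthermore, $\kappa$ is increasing in $\alpha$, so $\kappa\leq\sqrt{2\log n}+\mathcal{O}(1)$ holds uniformly for $\alpha\leq19$. For $\alpha>19$ the price of anarchy is at most $3$ by~\cite{W22}. This proves (a).

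For $\alpha=n^{-\varepsilon}$ equation~\eqref{eq_kappa} shows that $\kappa$ tends to $1/\varepsilon$. For large $n$ the second bound of Theorem~\ref{thm_upper} applies, which proves (b).

If $\alpha_n\leq n^{-\varepsilon}$, then $\kappa\leq1/\varepsilon$, and the same bound shows that the price of anarchy is bounded. Conversely, if the price of anarchy is bounded, then so is $\kappa$ by Theorem~\ref{thm_lower}. Then~\eqref{eq_kappa} yields $L=\Omega(\log n)$, which proves (c).
\end{proof}

\begin{remark}
The restriction $\alpha\leq1$ enters in Lemma~\ref{lem_certificate}, where an agent who gives up an edge is only guaranteed to lose one hop. For $1<\alpha\leq19$ we prove the upper bound of Theorem~\ref{thm_upper}, but no lower bound.
\end{remark}

\begin{thebibliography}{10}

\bibitem{ADHL13}
N.~Alon, E.~D. Demaine, M.~Hajiaghayi, and T.~Leighton.
\newblock Basic network creation games.
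\newblock {\em SIAM J. Discrete Math.}, 27(2):656--668, 2013.

\bibitem{De07}
E.~D. Demaine, M.~Hajiaghayi, H.~Mahini, and M.~Zadimoghaddam.
\newblock The price of anarchy in network creation games.
\newblock {\em ACM Trans. on Algorithms}, 8(2):13, 2012. Conference version in PODC '07.

\bibitem{Fab03}
A.~Fabrikant, A.~Luthra, E.~Maneva, C.~H. Papadimitriou, and S.~Shenker.
\newblock On a network creation game.
\newblock In {\em PODC '03}, pages 347--351, 2003.

\bibitem{KP99}
E.~Koutsoupias and C.~H. Papadimitriou.
\newblock Worst-case equilibria.
\newblock In {\em STACS '99}, pages 404--413, 1999.

\bibitem{LLM17}
M.~Lavrov, P.-S. Loh, and A.~Messegu\'e.
\newblock Distance-uniform graphs with large diameter.
\newblock arXiv:1703.01477, 2017.

\bibitem{L12}
P.~Lenzner.
\newblock Greedy selfish network creation.
\newblock In {\em Internet and Network Economics (WINE '12)}, volume 7695 of {\em LNCS}. Springer, 2012. Full version: arXiv:1210.7970.

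\bibitem{Lov75}
L.~Lov\'asz.
\newblock On the ratio of optimal integral and fractional covers.
\newblock {\em Discrete Math.}, 13(4):383--390, 1975.

\bibitem{MS13}
M.~Mihal\'ak and J.~C. Schlegel.
\newblock The price of anarchy in network creation games is (mostly) constant.
\newblock {\em Theory of Computing Systems}, 53(1):53--72, 2013.

\bibitem{Sch26}
C.~Schlegel.
\newblock The price of anarchy in the max-distance network creation game is not constant.
\newblock arXiv:2609.17395, 2026.

\bibitem{W22}
Q.~Wang.
\newblock On tree equilibria in max-distance network creation games.
\newblock In {\em SAGT '22}, pages 293--310, 2022.

\end{thebibliography}

\end{document}
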